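\documentclass[12pt]{article}
\title{\Large Pure Patterns of Order $n+1$ and $\Pi^1_n$-Comprehension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hfill$\square$}
\newcommand{\R}{{\cal R}}
\newcommand{\CA}[1]{\Pi^1_{#1}\mbox{-}{\sf CA}_0}
\newcommand{\Ztwo}{{\sf Z}_2}
\newcommand{\ZFm}{{\sf ZF}^-}
\newcommand{\ACAp}{{\sf ACA}_0^+}
\newcommand{\Rfl}{{\rm Rfl}}
\newcommand{\gap}{\vspace{2mm}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{dfn}[prop]{Definition}

\begin{document}

\maketitle

\noindent
{\small {\bf Abstract.}
For every $n\geq 1$, the core of $\R_{n+1}$, the structure whose finite substructures are the pure patterns of resemblance of order $n+1$, has order type at least the proof-theoretic ordinal of $\CA{n}$. The patterns of finite order therefore reach the ordinal of full second order arithmetic, which proves one half of a conjecture of Carlson. We also show that the existence of these patterns has exactly the $\Pi^1_1$ consequences of second order arithmetic.}

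\vspace{4mm}

For $1\leq p\leq\omega$, the structure $\R_p$ consists of the ordinals, their usual ordering, and a relation $\leq_k$ for each finite $k$ with $1\leq k\leq p$. The relations are defined by recursion on $\beta$:
\begin{center}
$\alpha\leq_k\beta$ \ \ iff \ \ $\R_p|\alpha$ is a $\Sigma_k$-elementary substructure of $\R_p|\beta$.
\end{center}
A finite set of ordinals is {\it isominimal} if no other isomorphic substructure lies pointwise below it. The {\it core} of $\R_p$ is the union of the isominimal sets.

Write $|T|$ for the proof-theoretic ordinal of a theory $T$ and $\Ztwo$ for second order arithmetic. The structure $\R_1$ leads to $\varepsilon_0$ [\ref{Ca99}]. The structure $\R_2$ is analyzed in [\ref{Ca09}], [\ref{CaI}] and [\ref{CW}], and Wilken [\ref{Wi18}] showed that its core is $|\CA{1}|$. Carlson conjectured that patterns characterize $|\Ztwo|$; see Section 13 of [\ref{Ca01}] and the account in [\ref{Fr}]. Wilken [\ref{Wi21}] suggested that the $\R_p$ with $p$ finite may only suffice for the much weaker theories of $\Pi_m$-reflection. We know of no published lower bound for any $\R_p$ that approaches $|\CA{2}|$.

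The {\it Lower Bound Theorem} says that the core of $\R_{n+1}$ has order type at least $|\CA{n}|$ for every $n\geq1$, and that the core of $\R_\omega$ has order type at least $|\Ztwo|$. For $n=1$ the bound is Wilken's value. For $n=2$ it shows that $\R_3$ is already far beyond $\Pi_m$-reflection.

The {\it Conservation Theorem} says that Kripke-Platek set theory, together with axioms asserting for each $p$ that $\R_p$ has a pair $\alpha<_p\beta$, proves the same $\Pi^1_1$ sentences as $\Ztwo$. The single assertion that every $\R_p$ has such a pair is unprovable in set theory without the power set axiom.

Both rest on the {\it Consistency Theorem}, which builds a model of $\CA{n}$ from any well ordering in which finite configurations can be copied downward as they can in $\R_{n+1}$. We also show that no bound above $|\Ztwo|$ follows from this copying property alone. We do not prove upper bounds for the cores themselves, so the other half of Carlson's conjecture is not established here.

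The proof does not calculate $\R_p$, and it does not use the collapsing functions of ordinal analyses such as [\ref{Ra}] and [\ref{Ar}]. To each finite $\leq_1$-chain we attach a theory made of reflection principles, and we prove that the theory is consistent by induction on the last point of the chain. The relation $\leq_{k+1}$ between points will support $\Sigma_k$-elementarity between models.

Several ingredients come from earlier work. Case 2 of the induction adapts Beklemishev's reduction property [\ref{Be}], argued with a chain of models in the manner of [\ref{Av}]. The derivation of induction from reflection is due to Kreisel and L\'evy [\ref{KL}]. The repeated copying in Case 3 is modeled on expansion in the Bashicu matrix system, whose well-foundedness Hunter [\ref{Hu}] derived from stable ordinals. Applying the second incompleteness theorem to a theory with a true $\Sigma^1_1$ axiom added is a known device; compare [\ref{PW}]. A reflection calculus at the level of bar induction is developed in [\ref{PL}].

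Section \ref{sp} fixes conventions.

Section \ref{sh} isolates the copying property and verifies it for $\R_p$.

Sections \ref{st} and \ref{ss} introduce {\it towers} and {\it stacks}, which supply the models and the theories.

Section \ref{sc} proves the Consistency Theorem.

Section \ref{sl} derives the other theorems.

\section{Preliminaries}
\label{sp}

See [\ref{Si}] for subsystems of $\Ztwo$. The ordinal $|T|$ is the supremum of the order types of the primitive recursive orderings that $T$ proves to be well orderings. Thus $|\Ztwo|=\sup_n|\CA{n}|$. The theory $\ACAp$ asserts that every set has an $\omega$-th jump. It is contained in $\CA{1}$ and in ${\sf KP}\omega$, Kripke-Platek set theory with infinity. The theory $\ZFm$ is ${\sf ZF}$ without power set, formulated with collection. We use two standard facts (see Chapters V and VII of [\ref{Si}]).
\begin{itemize}
\item Provably in ${\sf ACA}_0$, each $\Sigma^1_1$ sentence is equivalent to one of the form $\exists A\,\theta(A)$ with $\theta$ a $\Pi^0_2$ formula.
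\item $\ZFm$ is interpretable in $\Ztwo$, and the two theories prove the same $\Pi^1_1$ sentences.
\end{itemize}

We write $U\preceq_c V$ when $U$ is a $\Sigma_c$-elementary substructure of $V$. For $\R_p$, the $\Sigma_0$ formulas are the quantifier-free ones, and by convention $0<_k\beta$ never holds. From Section \ref{st} on, the $\Sigma_0$ formulas in the language of towers are the bounded ones. Formula classes are taken up to logical equivalence. The following hold under either reading of $\Sigma_0$.
\begin{itemize}
\item {\it Tarski-Vaught test.} If $U\preceq_0V$, and every $\Sigma_c$ formula with parameters in $U$ that holds in $V$ also holds in $U$, then $U\preceq_cV$.
\item {\it Chain lemma.} If $V_0\preceq_cV_1\preceq_c\cdots$ has union $V$, then $V_m\preceq_cV$ for all $m$. A $\Sigma_{c+2}$ formula with parameters that holds in $V$ holds in all sufficiently late $V_m$. Equivalently, a $\Pi_{c+2}$ formula that holds in infinitely many $V_m$ holds in $V$.
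\end{itemize}

\section{Hierarchies}
\label{sh}

Assume $W$ is a set or class with a linear ordering $\leq_0$, also written $\leq$, and relations $\leq_1,\ldots,\leq_m$. A {\it covering} of $Z\subseteq W$ is an injection $g:Z\rightarrow W$ such that $x\leq_ky$ implies $g(x)\leq_kg(y)$, for $0\leq k\leq m$.

\begin{dfn}
$W$ is a {\bf hierarchy of order $m$} if the following hold.
\begin{enumerate}
\item Each $\leq_k$ is a partial ordering. For $k<m$, the relation $\leq_{k+1}$ is contained in $\leq_k$, and $a\leq_kb\leq_kc$ together with $a\leq_{k+1}c$ implies $a\leq_{k+1}b$.
\item If $a<_kb$ with $1\leq k\leq m$, and $Z$ is a finite set of points below $b$, then there is a covering $g$ of $Z$ such that
\begin{itemize}
\item $g$ fixes the points of $Z$ below $a$ and sends the others below $a$,
\item $g(z)\leq_ja$ whenever $z\in Z$, $a\leq z\leq_jb$ and $j<k$.
\end{itemize}
\end{enumerate}
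A set $O\subseteq W$ is a {\bf ranking set} if each nonempty finite $Z\subseteq W$ has a covering $g$ with $\max g[Z]\in O$ and $\max g[Z]\leq\max Z$.
\end{dfn}

An application of clause 2 will be called {\it copying $Z$ at $a<_kb$}. By adding a point to $Z$, we can place the moved points above any given point below $a$. An induction on $k$ using clause 1 gives
\begin{equation}
\label{forest}
a\leq b,\ \ a\leq_kc,\ \ b\leq_kc\ \ \Longrightarrow\ \ a\leq_kb.
\end{equation}
Initial segments of hierarchies are hierarchies, and $W$ is always a ranking set for itself.

\begin{lem}
\label{lR}
If $m$ is finite and $m\leq p\leq\omega$, then $\R_p$ with the relations $\leq_1,\ldots,\leq_m$ is a hierarchy of order $m$. The core of $\R_p$ is a ranking set for it.
\end{lem}
{\bf Proof.}
For clause 1, assume $\alpha\leq_k\beta\leq_k\gamma$ and $\alpha\leq_{k+1}\gamma$. A $\Sigma_{k+1}$ formula with parameters below $\alpha$ that holds in $\R_p|\beta$ persists to $\R_p|\gamma$, so it holds in $\R_p|\alpha$. Hence $\alpha\leq_{k+1}\beta$. The rest of clause 1 is immediate.

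Call $\beta$ a {\it $j$-limit} if it is a limit ordinal and the $\gamma<_j\beta$ are cofinal in $\beta$. Define $\Pi_j$ formulas $\lambda_j(x)$ as follows. The formula $\lambda_0$ is always true, $\lambda_1(x)$ is $\forall z\,(x\leq z\rightarrow x\leq_1z)$, and for $j\geq2$, $\lambda_j(x)$ is
$$\forall u\,\exists z\,(u<z\ \wedge\ x\leq_jz\ \wedge\ \lambda_{j-2}(z)).$$

{\bf Claim 1.} If $\beta$ is a limit ordinal and $\lambda_j(x)$ holds in $\R_p|\beta$, then $x\leq_j\beta$.

This is clear for $j\leq1$. For $j\geq2$, induction on $j$ gives cofinally many $z$ with $x\leq_jz\leq_{j-2}\beta$. Suppose a $\Sigma_j$ formula with parameters below $x$ holds in $\R_p|\beta$. Choose such a $z$ above its witnesses. The $\Pi_{j-1}$ matrix persists downward to $\R_p|z$, so the formula holds there and hence in $\R_p|x$.

\gap

{\bf Claim 2.} If $x<_j\beta$, and either $j\leq1$ or $\beta$ is a $(j-1)$-limit, then $\lambda_j(x)$ holds in $\R_p|\beta$.

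This is clear for $j\leq1$. For $j\geq2$, there are cofinally many $z<_{j-1}\beta$ above $x$. Each satisfies $x\leq_jz$ by (\ref{forest}) and clause 1, and each satisfies $\lambda_{j-2}$ by induction.

\gap

We now show by induction on $k$ that if $\alpha<_k\beta$, then clause 2 holds for this pair and $\alpha$ is a $(k-1)$-limit. The second assertion follows from the first by copying $\{\alpha\}$. For $k=1$, clause 2 is an instance of $\Sigma_1$-elementarity.

Assume $k\geq2$. By induction $\alpha$ is a $(k-2)$-limit. By Claim 2, the $\Pi_k$ sentence $\forall u\,\exists z\,(u<z\wedge\lambda_{k-2}(z))$ holds in $\R_p|\alpha$, and therefore in $\R_p|\beta$. By Claim 1, $\beta$ is a $(k-2)$-limit. So Claim 2 gives $\lambda_j(z)$ in $\R_p|\beta$ whenever $z<_j\beta$ and $j<k$.

The existence of points that realize the diagram of $Z-\alpha$ over $Z\cap\alpha$ in $\leq_0,\ldots,\leq_m$, and that satisfy these formulas $\lambda_j$, is a $\Sigma_k$ statement. It therefore holds in $\R_p|\alpha$. By Claim 1, its witnesses there give the required covering.

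Finally, the pointwise ordering on sets of ordinals of a fixed finite size is well-founded. So every finite set has an isominimal copy pointwise at or below it, and the core is a ranking set.
\qed

\section{Towers}
\label{st}

Fix $n\geq1$ and $A\subseteq\mathbb N$ until the end of Section \ref{sc}.

Let $\cal L$ be the language with equality, a binary relation $\in$, a unary predicate $A$, and the operations $0,S,+,\cdot$. We view $\mathbb N$ as an $\cal L$-structure by reading $\in$ as $<$. When convenient, an element of an $\cal L$-structure is identified with the set of its members. Neither extensionality nor foundation is assumed. A formula is $\Delta_0$ if all its quantifiers are bounded by $\in$.

\begin{dfn}
A {\bf tower} of height $r$ is a sequence $(M_0,\ldots,M_r)$ in which $M_r$ is an $\cal L$-structure and $M_0,\ldots,M_{r-1}$ are elements of it, named by constants, such that the following hold.
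\begin{enumerate}
\item For $i<r$, $M_i$ is transitive, $M_i\in M_{i+1}$ and $M_i\notin M_i$.
\item If $r>0$, then $A\subseteq M_0$, and the operations take values in $M_0$ and treat arguments outside $M_0$ as $0$.
\end{enumerate}
\end{dfn}

These conditions are $\Pi_1$. Provability and consistency are always understood relative to them. Each $M_i$ is a substructure with $M_i\preceq_0M_r$, and any subsequence of a tower that begins with $M_0$ is a tower. The members of $M_0$ are called {\it numbers}. The notation $M_i\preceq_kM_j$ refers to $\cal L$-formulas with parameters.

A formula {\it of level $r$} is an $\cal L$-formula that may contain the constants $M_0,\ldots,M_{r-1}$. In a taller tower it is evaluated in $M_r$. In this way it is also a $\Delta_0$ formula of every higher level.

An {\it infinite tower} is a sequence $M_0,M_1,\ldots$ whose finite initial parts are towers. By compactness, given an increasing sequence of consistent theories of towers of unbounded height, some infinite tower satisfies them all.

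\begin{dfn}
The {\bf basic axioms} of level $0$ are the $\Pi_2$ sentences true in $\mathbb N$. The basic axioms of level $r>0$ are the following.
\begin{enumerate}
\item (Induction) If $0\in x$, and $Su\in x$ for every number $u\in x$, then $x$ contains every number.
\item (Separation, for each $\Delta_0$ formula $\delta(u,\bar y)$ of level $r$) For all $\bar y$ there is an $x$ whose members are exactly the numbers $u$ with $\delta(u,\bar y)$, such that $x\notin M_{r-1}$ and $x$ is different from $M_{r-1}$ and from each entry of $\bar y$.
\end{enumerate}
\end{dfn}

Each basic axiom is $\Pi_2$ at its own level.

\begin{dfn}
A {\bf kind} $\kappa$ consists of a {\bf sort} $i$ and a {\bf height} $h\geq i$. When $i>0$, it also includes a {\bf degree} $k<n$, a {\bf designated level} $j$ with $i\leq j\leq h$, and a $\Sigma_k$ formula $\chi(\bar z)$ of $\cal L$.

For $\psi(\bar x)$ of level $h$, we define a formula $\Diamond_\kappa\psi(\bar x)$ of level $i$.
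\begin{enumerate}
\item If $i=0$, it is the usual $\Pi_1$ formula saying that $\psi$, with the numerals of $\bar x$ substituted, is consistent as a sentence about towers of height $h$.
\item If $i>0$, it says that there are transitive $N_i,\ldots,N_h\in M_i$ such that
\begin{itemize}
\item $(M_0,\ldots,M_{i-1},N_i,\ldots,N_h)$ is a tower satisfying $\psi(\bar x)$, and $\bar x\in N_i$,
\item for all $\bar z\in N_j$, if $\chi(\bar z)$ holds in $M_i$ then it holds in $N_j$.
\end{itemize}
\end{enumerate}
For a sentence $\varphi$ of level $h$ and a formula $\pi(\bar x)$ of level $r$, where $i\leq r\leq h$, let $\Rfl(\kappa,\varphi,\pi)$ be the sentence of level $r$
$$\forall\bar x\in M_i\ \big(\pi(\bar x)\rightarrow\Diamond_\kappa(\varphi\wedge\pi)(\bar x)\big).$$
\end{dfn}

The tower in clause 2 will be called the {\it inner tower}. In that clause, the first condition is $\Delta_0$ and the second is $\Pi_k$. So $\Diamond_\kappa\psi$ is $\Sigma_{k+1}$ at level $i$.

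\begin{lem}
\label{lmon}
Assume $\kappa$ has sort $i$ and height $h$, and $\bar x_1,\ldots,\bar x_q$ are tuples of variables from $\bar x$. Assume that in every tower of height $h$,
$$\psi(\bar x)\rightarrow\psi_1(\bar x_1)\vee\cdots\vee\psi_q(\bar x_q)$$
holds for all $\bar x\in M_i$. Then the basic axioms of level $0$ prove that for all $\bar x\in M_i$,
$$\Diamond_\kappa\psi(\bar x)\rightarrow\Diamond_\kappa\psi_1(\bar x_1)\vee\cdots\vee\Diamond_\kappa\psi_q(\bar x_q).$$
\end{lem}
{\bf Proof.}
If $i>0$, apply the hypothesis to the inner tower. If $i=0$, the conclusion says that $\psi(\bar x)$ is refutable whenever all the $\psi_l(\bar x_l)$ are. By the completeness theorem this is a true $\Pi_2$ sentence, so it is a basic axiom.
\qed

\section{Stacks}
\label{ss}

In this section and the next, $W$ is a countable hierarchy of order $n+1$.

\begin{dfn}
A {\bf stack} of height $r$ is a finite $<_1$-increasing sequence in $W$, divided into consecutive {\bf levels} $0,\ldots,r$. Level $0$ has the form $t_{0,0},\ldots,t_{0,e_0}$. For $i>0$, level $i$ has the form
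$$a_i,\ t_{i,0},\ \ldots,\ t_{i,e_i}\qquad\mbox{with }a_i\leq_2t_{i,0}.$$
The $a_i$ are {\bf anchors} and the $t_{i,e}$ are {\bf positions}. We call $e$ the {\bf index} of $t_{i,e}$.
\end{dfn}

Each anchor will stand for a level of a tower, and each position for a family of reflection principles.

\begin{dfn}
Assume $t=t_{r,e}$ is a position of a stack $s$, and $\kappa$ is a kind of sort $i\leq r$. Let $c=\lfloor e/2\rfloor$.

The position $t$ {\bf admits} $(\kappa,\pi)$ if $\pi$ is a $\Sigma_{c+1}$ formula of level $r$ and one of the following holds.
\begin{enumerate}
\item $e$ is even, and $i=0$ or $i<r$.
\item $e$ is even, $i=r>0$, and $\kappa$ has degree less than $c$.
\item $e$ is odd, $i=r>0$, and $\kappa$ has degree $c$.
\end{enumerate}

A {\bf witness} for $\kappa$ at $t$ is a stack $s'$ that lies below $t$, has the height of $\kappa$, and begins with the points of $s$ that precede $t$, in the same roles. If $i>0$, and $\kappa$ has degree $k$ and designated level $j$, we also require a point $y<t$, called a {\bf marker}, with
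$$\max s'<_1y,\qquad a'_i\leq_{k+2}y,\qquad a'_j\leq_{k+1}y.$$
Here $a'_i$ and $a'_j$ are the anchors of levels $i$ and $j$ of $s'$.
\end{dfn}

\begin{dfn}
The theories $T(s)$ are generated simultaneously for all stacks $s$ by two rules.
\begin{enumerate}
\item $T(s)$ contains the basic axioms of all levels up to the height of $s$.
\item Assume a position $t$ of $s$ admits $(\kappa,\pi)$, $s'$ is a witness for $\kappa$ at $t$, and $\varphi$ is a finite conjunction from $T(s')$. Then $\Rfl(\kappa,\varphi,\pi)\in T(s)$. We say that this axiom is {\bf attached} to $t$.
\end{enumerate}
\end{dfn}

The empty conjunction $\top$ is allowed.

\begin{lem}
\label{lbasic}
Assume $s$ is a stack.
\begin{enumerate}
\item If $s$ is an initial part of a stack $s'$, then $T(s)\subseteq T(s')$.
\item Each finite $\Gamma\subseteq T(s)$ has a {\bf support}: a finite set $Z\supseteq s$ with $\max Z=\max s$, such that $\Gamma\subseteq T(g[s])$ for every covering $g$ of $Z$.
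\item If $s$ ends with $t_{r,e}$ and $c=\lfloor e/2\rfloor$, then every member of $T(s)$ is $\Pi_{c+2}$ at level $r$.
\end{enumerate}
\end{lem}
{\bf Proof.}
Part 1 holds because the axioms attached to a position depend only on the stack up to that position.

For part 2, let $Z$ consist of $s$ and all the witnesses and markers used in generating $\Gamma$. The conditions on these points only require that certain relations $\leq_k$ or $<_k$ hold, and coverings preserve such conditions.

For part 3, axioms of lower levels are $\Delta_0$ and basic axioms are $\Pi_2$. In an axiom attached to a position of level $r$, the formula $\pi$ is $\Sigma_{c+1}$ and the $\Diamond$-formula is $\Pi_1$ or $\Sigma_{c+1}$.
\qed

\begin{lem}
\label{llower}
Assume $s'$ is a witness for $\kappa$ at the position $t$ of $s$, and $\varphi$ is a finite conjunction from $T(s')$. Assume $u$ precedes $t$ in $s$, and $s^*$ is a stack that agrees with $s$ before $u$ and has $u$ as a position. Then there is a witness $s''$ for $\kappa$ at the position $u$ of $s^*$ such that $\varphi$ is a conjunction from $T(s'')$.
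\end{lem}
{\bf Proof.}
At $u<_1t$, copy a support for $\varphi$ together with the marker, if there is one. The points of $s$ before $u$ are fixed, and the image lies below $u$. Let $s''$ be the image of $s'$.
\qed

\gap

Copying $\{a_i\}$ at $a_i<_2t_{i,0}$ shows that the points $u<_1a_i$ are cofinal below $a_i$. By (\ref{forest}), we can therefore insert any number of new positions immediately before an anchor and still have a stack. We call this {\it padding}.

\begin{lem}
\label{lins}
Assume the stack $s^+$ is obtained from $s$ by inserting points immediately before an anchor $a$, so as to lengthen the preceding level and possibly to add new levels. For each $\varphi\in T(s)$, the theory $T(s^+)$ proves that $\varphi$ holds in the tower obtained by omitting the new levels. If no levels are added, then $T(s)\subseteq T(s^+)$.
\end{lem}
{\bf Proof.}
We use induction on the generation of $\varphi$, simultaneously for all stacks that agree with $s$ up to and including $a$.

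A basic axiom follows from the corresponding basic axiom with the constants renumbered. An axiom attached to a position before $a$ belongs to $T(s^+)$ and does not mention the new levels.

Assume $\varphi=\Rfl(\kappa,\varphi_0,\pi)$ is attached to a position $t$ after $a$, with witness $s'$. Then $s'$ agrees with $s$ up to and including $a$. Insert the same points into $s'$ to obtain $s'^+$, and renumber the levels in $\kappa$ and $\pi$ to obtain $\kappa^+$ and $\pi^+$. The index of $t$ is unchanged. So $t$ admits $(\kappa^+,\pi^+)$ in $s^+$, and $s'^+$ is a witness for $\kappa^+$ at $t$ with the same marker, if any.

By the induction hypothesis, some finite conjunction $\varphi_0^+$ from $T(s'^+)$ implies that $\varphi_0$ holds when the new levels are omitted. We have $\Rfl(\kappa^+,\varphi_0^+,\pi^+)\in T(s^+)$, and we claim that this axiom gives $\varphi$ for the shorter tower.

If $\kappa$ has positive sort, omit the new levels from the inner tower. If $\kappa$ has sort $0$, use the true $\Pi_2$ sentence saying that $(\varphi_0^+\wedge\pi^+)(\bar x)$ is refutable whenever $(\varphi_0\wedge\pi)(\bar x)$ is.

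When no levels are added, the same induction works with $\varphi_0^+=\varphi_0$.
\qed

\gap

The next lemma turns relations between anchors into elementarity between levels.

\begin{lem}
\label{llink}
Assume $1\leq k\leq n$, $s$ is a stack with levels $0<i<j$, and level $j$ has at least $2k-1$ positions. Assume there are $y,z\in W$ with
$$\max s<_1y<_1z,\qquad a_i\leq_{k+1}y,\qquad a_j\leq_ky.$$
Then $T(s)$ proves every instance of $M_i\preceq_kM_j$.
\end{lem}
{\bf Proof.}
Let $t=t_{j,2k-2}$. Consider a $\Sigma_k$ formula $\pi(\bar x)=\exists\bar w\,\neg\chi(\bar w,\bar x)$ of $\cal L$, where $\chi$ is $\Sigma_{k-1}$, and regard $\pi$ as a formula of level $j$. Let $\kappa$ have sort $i$, height $j$, degree $k-1$, designated level $j$ and formula $\chi$. Then $t$ admits $(\kappa,\pi)$.

At $t<_1z$, copy the part of $s$ that ends with $t$, together with $y$. The result is a witness for $\kappa$ at $t$, with the image of $y$ as marker. Hence $\Rfl(\kappa,\top,\pi)\in T(s)$.

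Now work in a model of $T(s)$. Assume $\bar x\in M_i$ and $\pi(\bar x)$ holds in $M_j$. We obtain an inner tower with $N_j\in M_i$ and a tuple $\bar w\in N_j$ such that $\chi(\bar w,\bar x)$ fails in $N_j$. By the last condition in the definition of $\Diamond_\kappa$, it also fails in $M_i$. So $\pi(\bar x)$ holds in $M_i$, and the Tarski-Vaught test applies.
\qed

\section{The Consistency Theorem}
\label{sc}

\begin{thm}
\label{tstack}
If $W$ has a well ordered ranking set, then $T(s)$ is consistent for every stack $s$.
\end{thm}
{\bf Proof.}
Let $O$ be a well ordered ranking set, and suppose some stack has an inconsistent theory. By part 2 of Lemma \ref{lbasic}, any such stack can be replaced by one whose last point is in $O$ and is no larger. So we can choose $s$ with $T(s)$ inconsistent whose last point $t$ is least in $O$, and then
\begin{itemize}
\item[$(*)$] every stack lying below $t$ has a consistent theory.
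\end{itemize}
Let $\Gamma\subseteq T(s)$ be finite. We reach a contradiction by finding a model of $\Gamma$. List the members of $\Gamma$ attached to $t$ as
$$\Rfl(\kappa_l,\varphi_l,\pi_l)\qquad(l<q).$$
Let $s_l$ be a witness for $\kappa_l$ at $t$ such that $\varphi_l$ is a conjunction from $T(s_l)$. When the index of $t$ is positive, let $s^-$ be $s$ with $t$ removed. In that case the remaining members of $\Gamma$ are in $T(s^-)$, and $T(s^-)\subseteq T(s_l)$ for each $l$.

\gap

{\bf Case 1.} Assume $t=t_{0,0}$.

We show that $\mathbb N$ is a model of $\Gamma$. Each $\kappa_l$ has sort $0$ and each $\pi_l$ is $\Sigma_1$. A true numerical instance of $\pi_l$ is a basic axiom, so it belongs to $T(s_l)$. By $(*)$, it is consistent with $\varphi_l$. Hence $\Rfl(\kappa_l,\varphi_l,\pi_l)$ is true.

\gap

{\bf Case 2.} Assume $t=t_{r,2c+2}$.

By $(*)$ we may assume $q>0$. Each $\pi_l$ is $\Sigma_{c+2}$. If $\kappa_l$ has sort $r>0$, its degree is at most $c$. It follows that every formula $\Diamond_{\kappa_l}\psi$ is $\Pi_{c+2}$ at level $r$. It also follows that, for each $\Sigma_{c+1}$ formula $\pi$ of level $r$, one of $t_{r,2c}$ and $t_{r,2c+1}$ admits $(\kappa_l,\pi)$. By Lemma \ref{llower},
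\begin{equation}
\label{closure}
\Rfl(\kappa_l,\varphi_l\wedge Q,\pi)\in T(s^-)
\end{equation}
for every such $\pi$ and every finite conjunction $Q$ from $T(s^-)$.

\gap

{\bf Claim for Case 2.} Assume $U$ is a countable model of $T(s^-)$ and $\kappa_l$ has sort $i$. There is a countable model $U'$ of $T(s^-)$ with $U\preceq_cU'$ such that, for all $\bar b$ in level $i$ of $U$,
\begin{center}
if $U'\models\pi_l(\bar b)$ \ then \ $U\models\Diamond_{\kappa_l}(\varphi_l\wedge\pi_l)(\bar b)$.
\end{center}

Add constants for the elements of $U$. We need the consistency of the theory consisting of
\begin{itemize}
\item $T(s^-)$,
\item the $\Pi_c$ sentences of level $r$ true in $U$,
\item the sentences $\neg\pi_l(\bar b)$ for those $\bar b$ in level $i$ for which $\Diamond_{\kappa_l}(\varphi_l\wedge\pi_l)(\bar b)$ fails in $U$.
\end{itemize}
Suppose a finite part is inconsistent. Write it as $Q$, $\rho(\bar b,\bar d)$ and $\neg\pi_l(\bar b_1),\ldots,\neg\pi_l(\bar b_v)$, where $\bar b$ lists the constants in $\bar b_1,\ldots,\bar b_v$ and $\bar d$ lists the other new constants. Let $\pi(\bar x)$ be the $\Sigma_{c+1}$ formula $\exists\bar y\,\rho(\bar x,\bar y)$. Then $Q\wedge\pi(\bar x)$ implies $\pi_l(\bar x_1)\vee\cdots\vee\pi_l(\bar x_v)$ in all towers of height at least $r$, for $\bar x\in M_r$.

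Since $U\models\pi(\bar b)$, (\ref{closure}) gives $U\models\Diamond_{\kappa_l}(\varphi_l\wedge Q\wedge\pi)(\bar b)$. By Lemma \ref{lmon}, $\Diamond_{\kappa_l}(\varphi_l\wedge\pi_l)$ holds in $U$ of one of $\bar b_1,\ldots,\bar b_v$. This contradicts the choice of these tuples and proves the claim.

\gap

By $(*)$, $T(s^-)$ has a countable model $V_0$. Obtain $V_{m+1}$ from $V_m$ by the claim, using the $l$ congruent to $m$ modulo $q$. Let $V$ be the union. By part 3 of Lemma \ref{lbasic} and the chain lemma, $V$ is a tower satisfying $T(s^-)$.

Assume $\pi_l(\bar b)$ holds in $V$, where $\bar b$ lies in the level given by the sort of $\kappa_l$. By the chain lemma, $\pi_l(\bar b)$ holds in all sufficiently late $V_m$. By construction, $\Diamond_{\kappa_l}(\varphi_l\wedge\pi_l)(\bar b)$ then holds in infinitely many $V_m$. As it is $\Pi_{c+2}$, it holds in $V$. Thus $V\models\Gamma$.

\gap

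{\bf Case 3.} Assume $t=t_{r,2c+1}$.

By $(*)$ we may again assume $q>0$. Then $r>0$, $c<n$, and each $\kappa_l$ has sort $r$ and degree $c$. Let $j_l$ be the designated level of $\kappa_l$ and let $y_l$ be a marker for $s_l$. Let $Q$ be the conjunction of the members of $\Gamma$ not attached to $t$. Let $\hat s$ be the part of $s$ before $a_r$.

We define sequences $\sigma_0<\sigma_1<\cdots$ below $a_r$. Given $m$, let $l$ be congruent to $m$ modulo $q$. Take a support for $\varphi_l\wedge Q$ as a conjunction from $T(s_l)$, and copy it at $a_r<_{c+2}y_l$, placing the moved points above the earlier sequences. The image of $s_l$ has the form $\hat s\sigma_m$, and $\varphi_l\wedge Q$ is a conjunction from $T(\hat s\sigma_m)$.

Call a level of $\sigma_m$ {\it good} if it is the image of level $r$ or level $j_l$ of $s_l$. The conditions on the marker and clause 2 of the definition of a hierarchy give the following.
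\begin{itemize}
\item $x<_1a_r$ for every point $x$ of $\sigma_m$.
\item $a<_{c+1}a_r$ for the anchor $a$ of every good level.
\end{itemize}
By (\ref{forest}), the sequence $\hat s\sigma_0\sigma_1\cdots$ is $<_1$-increasing. Pad it so that each level has at least $2n$ positions. Its initial parts that consist of finitely many whole levels are stacks below $t$. By $(*)$, some infinite tower $M_0,M_1,\ldots$ satisfies all their theories.

Let $V$ be the union of this tower, regarded as a tower of height $r$ with constants $M_0,\ldots,M_{r-1}$. By repeated use of Lemma \ref{lins}, the tower formed by $M_0,\ldots,M_{r-1}$ and the levels coming from $\sigma_m$ satisfies $\varphi_l\wedge Q$.

The good levels form a $\preceq_c$-chain. For $c=0$ this follows from transitivity. For $c>0$ it follows from Lemma \ref{llink} with $k=c$, $y=a_r$ and $z=t_{r,0}$. The good levels have union $V$, so each is a $\Sigma_c$-elementary substructure of $V$.

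The sentence $Q$ is $\Pi_{c+2}$ at level $r$, and it holds in the first level coming from each $\sigma_m$. By the chain lemma, $V\models Q$.

Assume $V\models\pi_l(\bar b)$. Choose $m$ congruent to $l$ and so large that the first level coming from $\sigma_m$ contains $\bar b$ and satisfies $\pi_l(\bar b)$. The levels coming from $\sigma_m$ are elements of $V$, and together with $M_0,\ldots,M_{r-1}$ they form a tower satisfying $\varphi_l\wedge\pi_l(\bar b)$. Its designated level is good, so it agrees with $V$ on the $\Sigma_c$ formula of $\kappa_l$. Therefore $V\models\Diamond_{\kappa_l}(\varphi_l\wedge\pi_l)(\bar b)$. Thus $V\models\Gamma$.

\gap

{\bf Case 4.} Assume $t=t_{r,0}$ with $r>0$.

Each $\pi_l$ is $\Sigma_1$ and each $\kappa_l$ has sort less than $r$. Let $\hat s$ be the part of $s$ before $a_r$, and let $\kappa^0$ be the kind of sort $0$ and height $r-1$.

\gap

{\bf Claim for Case 4.} There is a tower $U$ of height $r-1$ that satisfies $T(\hat s)$ and all the sentences
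$$\Rfl(\kappa^0,\top,\pi)\qquad\mbox{and}\qquad\Rfl(\kappa_l,\varphi_l\wedge Q,\pi),$$
where $\pi$ is any formula of level $r-1$ and $Q$ is any finite conjunction of basic axioms of level $r$.

Consider finitely many of these sentences. Pad $s$ before $a_r$, and pad each $s_l$ with the same points. By Lemma \ref{lins}, $\varphi_l\wedge Q$ is still a conjunction from the theory of the padded $s_l$.

Let $s^*$ be the stack of height $r-1$ obtained by cutting the padded $s$ off after $a_r$ and treating $a_r$ as the last position of level $r-1$. Choose the amount of padding so that this position has an even index large enough to admit all the finitely many pairs $(\kappa^0,\pi)$ and $(\kappa_l,\pi)$ under consideration.

By Lemma \ref{llower}, the sentences $\Rfl(\kappa_l,\varphi_l\wedge Q,\pi)$ are in $T(s^*)$. So are the sentences $\Rfl(\kappa^0,\top,\pi)$, with the padded $\hat s$ as witness. Also $T(\hat s)\subseteq T(s^*)$. Since $s^*$ lies below $t$, the claim follows from $(*)$ and compactness.

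\gap

The tower $U$ satisfies induction over its numbers for every formula $\psi(u,\bar w)$. To see this, let $\pi(x)$ be
$$\exists\bar w\,\big[\psi(0,\bar w)\wedge\forall u\in M_0\,(\psi(u,\bar w)\rightarrow\psi(Su,\bar w))\wedge\neg\psi(x,\bar w)\big].$$
Every numerical instance of $\pi$ is refutable. This fact is a true $\Pi_2$ sentence, so it holds in $U$. By $\Rfl(\kappa^0,\top,\pi)$, no number of $U$ satisfies $\pi$.

Extend $U$ to a tower $V$ of height $r$ as follows. Add an element $M_{r-1}$ whose members are the elements of $U$. For each set of numbers definable in $U$ with parameters, add infinitely many elements having exactly those members. The added elements are not members of anything, do not satisfy $A$, and are treated as $0$ by the operations.

We need the following translation. Assume $\delta(\bar y,\bar z)$ is $\Delta_0$ of level $r$, and a formula $\psi_v(u,\bar w)$ of level $r-1$ is given for each entry $y_v$ of $\bar y$. Then there is a formula $\delta^*(\bar z,\bar w)$ of level $r-1$ such that, in every tower of height $r$,
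\begin{equation}
\label{transl}
\delta(\bar y,\bar z)\leftrightarrow\delta^*(\bar z,\bar w)
\end{equation}
holds whenever
\begin{itemize}
\item $\bar z,\bar w\in M_{r-1}$,
\item the $y_v$ are distinct, are different from $M_{r-1}$, and are not in $M_{r-1}$,
\item the members of $y_v$ are the numbers $u$ with $\psi_v(u,\bar w)$.
\end{itemize}
Indeed, under these conditions all the bound variables of $\delta$ range over $M_{r-1}$. For $u\in M_{r-1}$, replace $u\in y_v$ by $u\in M_0\wedge\psi_v(u,\bar w)$ and replace $u\in M_{r-1}$ by $\top$. Replace $y_v$ and $M_{r-1}$ by $0$ where they occur as arguments of operations. Every other atomic formula involving $y_v$ or $M_{r-1}$ has a truth value fixed by the conditions.

By (\ref{transl}), every set of numbers that is $\Delta_0$-definable in $V$ is definable in $U$. Hence $V$ satisfies the separation and induction axioms of level $r$. It also satisfies $T(\hat s)$.

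Finally, assume $V\models\pi_l(\bar b)$, where $\bar b\in M_i$ and $i<r$ is the sort of $\kappa_l$. Choose witnesses for the existential quantifiers of $\pi_l$. Apply (\ref{transl}) to its matrix, with $\bar y$ standing for the distinct witnesses that are added sets of numbers, and with the constant $M_{r-1}$ in place of any witness equal to it. Then quantify the remaining witnesses and the parameters $\bar w$ existentially. This gives a formula $\pi(\bar x)$ of level $r-1$ with $U\models\pi(\bar b)$.

Some finite conjunction $Q$ of separation axioms of level $r$ provides elements $\bar y$ as required in (\ref{transl}), for any $\bar w\in M_{r-1}$. So $Q\wedge\pi(\bar x)$ implies $\pi_l(\bar x)$ in every tower of height at least $r$, for $\bar x\in M_{r-1}$. By the claim, $\Diamond_{\kappa_l}(\varphi_l\wedge Q\wedge\pi)(\bar b)$ holds in $U$. By Lemma \ref{lmon}, so does $\Diamond_{\kappa_l}(\varphi_l\wedge\pi_l)(\bar b)$. This formula has level $i<r$, so it holds in $V$ as well. Thus $V\models\Gamma$.
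\qed

\begin{thm}
\label{tcon}
{\bf (Consistency Theorem)}
The following is provable in $\ACAp$. Assume $n\geq1$ and there is a countable hierarchy of order $n+1$ that has arbitrarily long finite $\leq_{n+1}$-chains and a well ordered ranking set. Then for every set $A$, the theory $\CA{n}$ is consistent with the existence of a set satisfying all the $\Pi^0_2$ formulas true of $A$.
\end{thm}
{\bf Proof.}
Fix $h$. From a long enough $\leq_{n+1}$-chain, form a stack $s$ of height $h$ with $2n$ positions in each level, leaving two further points $y<z$ of the chain above it. By Lemma \ref{llink}, $T(s)$ proves $M_i\preceq_nM_j$ for $0<i<j\leq h$. By Theorem \ref{tstack}, $T(s)$ is consistent. By compactness there is an infinite tower that satisfies all the basic axioms and in which
$$M_1\preceq_nM_2\preceq_n\cdots.$$
Let $V$ be its union. Consider the structure for second order arithmetic whose numbers are those of $V$ and whose sets are the $x\cap M_0$ for $x\in V$. It satisfies the basic arithmetical axioms and the induction axiom for sets. By separation, the interpretation of $A$ is one of its sets, and this set satisfies the required $\Pi^0_2$ formulas.

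A $\Sigma^1_n$ formula over this structure is a $\Sigma_n$ formula over $V$ with $M_0$ as a parameter. If its parameters lie in $M_i$ with $i>0$, it defines the same set of numbers in $M_i$ as in $V$. That set and its complement exist by separation at level $i+1$. So the structure is a model of $\CA{n}$.

It remains to check that the argument, including Sections \ref{st} and \ref{ss}, can be carried out in $\ACAp$ with $n$ as a parameter. The relation $\varphi\in T(s)$ is arithmetical in $W$ and $A$. The least element of $O$ chosen in Theorem \ref{tstack} is therefore taken from an arithmetical set. The completeness theorem supplies countable models with satisfaction relations by a fixed arithmetical operation. The chain in Case 2 iterates such an operation $\omega$ times, and the sequences $\sigma_m$ in Case 3 are found by search. The satisfaction relations of all the other structures used are computable from $\omega$-th jumps.
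\qed

\section{The Lower Bound Theorem}
\label{sl}

\begin{lem}
\label{lbound}
Assume $n\geq1$ and $W$ is a countable hierarchy of order $n+1$ with arbitrarily long finite $\leq_{n+1}$-chains. Every well ordered ranking set for $W$ has order type at least $|\CA{n}|$.
\end{lem}
{\bf Proof.}
Let $T$ be $\CA{n}$, and suppose some ranking set has order type less than $|T|$. Then it embeds into a primitive recursive ordering $\prec$ that $T$ proves to be a well ordering.

Let $\sigma$ be the sentence asserting that there are a countable hierarchy of order $n+1$ with arbitrarily long finite $\leq_{n+1}$-chains, a ranking set for it, and an embedding of the ranking set into $\prec$. This is a true $\Sigma^1_1$ sentence. Provably in ${\sf ACA}_0$, it is equivalent to $\exists A\,\theta(A)$ for some $\Pi^0_2$ formula $\theta$.

Reason in $T+\sigma$. The ranking set given by $\sigma$ is well ordered, because $\prec$ is. Apply the Consistency Theorem to a set $A$ satisfying $\theta$. It follows that $T+\sigma$ is consistent.

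So $T+\sigma$ proves its own consistency. Since its axioms are true, this contradicts the second incompleteness theorem.
\qed

\begin{thm}
{\bf (Lower Bound Theorem)}
Assume $1\leq n<p\leq\omega$.
\begin{enumerate}
\item The core of $\R_p$ has order type at least $|\CA{n}|$.
\item The core of $\R_\omega$ has order type at least $|\Ztwo|$.
\item If $n+2\leq p$ and $\alpha<_{n+2}\beta$ in $\R_p$, then $\alpha\geq|\CA{n}|$.
\end{enumerate}
\end{thm}
{\bf Proof.}
By the L\"owenheim-Skolem argument, there are unboundedly many $\gamma<\omega_1$ such that $\R_p|\gamma$ is an elementary substructure of $\R_p|\omega_1$. These ordinals form a $\leq_{n+1}$-chain. Let $\tau$ be a countable ordinal above infinitely many of them. By Lemma \ref{lR}, $\R_p|\tau$ is a hierarchy of order $n+1$, and the part of the core below $\tau$ is a ranking set for it. Part 1 now follows from Lemma \ref{lbound}, and part 2 follows from part 1.

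For part 3, we may assume $\alpha$ is countable. By the proof of Lemma \ref{lR}, $\alpha$ is an $(n+1)$-limit. By (\ref{forest}), $\R_p|\alpha$ contains an infinite $\leq_{n+1}$-chain. Apply Lemma \ref{lbound} with $\alpha$ itself as the ranking set.
\qed

\gap

The same bounds hold when $0$ and $+$ are added to the language, as in [\ref{Ca01}]. The verification of the hierarchy conditions is unchanged. The core is still a ranking set, because every finite set is contained in a finite closed set with the same maximum.

For finite $p$, let $E_p$ be the assertion that there are ordinals $\alpha<_p\beta$ in $\R_p$.

\begin{thm}
{\bf (Conservation Theorem)}
\begin{enumerate}
\item ${\sf KP}\omega+\{E_p\,|\,1\leq p<\omega\}$ and $\Ztwo$ prove the same $\Pi^1_1$ sentences.
\item $\ZFm$ proves each $E_p$, but it does not prove $\forall p\,E_p$.
\end{enumerate}
\end{thm}
{\bf Proof.}
For fixed $p$, the usual reflection argument in $\ZFm$ gives unboundedly many $\gamma$ with $\R_p|\gamma\preceq_p\R_p$. These form a $\leq_p$-chain. So $\ZFm$ proves each $E_p$. Since $\ZFm$ contains ${\sf KP}\omega$, every $\Pi^1_1$ theorem of the first theory in part 1 is a theorem of $\Ztwo$.

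For the converse, reason in ${\sf KP}\omega+E_{n+2}$. As in the previous proof, some $\R_{n+2}|\alpha$ contains an infinite $\leq_{n+1}$-chain. Take the first $\omega$ points of the chain and close under lexicographically least copies. This gives a countable well ordered hierarchy of order $n+1$. By the Consistency Theorem, $\CA{n}$ is consistent with every true $\Sigma^1_1$ sentence. Hence each $\Pi^1_1$ sentence provable in $\CA{n}$ is true. Every theorem of $\Ztwo$ is provable in some $\CA{n}$, so part 1 follows.

The last argument is uniform in $n$. So $\ZFm+\forall p\,E_p$ proves the consistency of $\Ztwo$, and therefore that of $\ZFm$. The second incompleteness theorem gives part 2.
\qed

\gap

Our last result shows that $|\Ztwo|$ is the exact limit of what the copying property can give. Say that a structure with relations $\leq_k$ for all finite $k$ is a {\it hierarchy of order $\omega$} if its reduct to $\leq_0,\ldots,\leq_m$ is a hierarchy of order $m$ for every finite $m$.

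\begin{thm}
Among the well ordered hierarchies of order $\omega$ that have arbitrarily long finite $\leq_k$-chains for every $k$, the least order type is $|\Ztwo|$. It is attained by a hierarchy whose ordering is recursive.
\end{thm}
{\bf Proof.}
No smaller order type is possible, by Lemma \ref{lbound}.

For each $m\geq1$ we build a hierarchy $C_m$ of order $m$ as a union of finite structures $P_0,P_1,\ldots$. Let $P_0$ be a $\leq_m$-chain of length $m+1$. To obtain $P_{i+1}$, choose a pair $a<_kb$ in $P_i$ and insert a copy of the interval $[a,b)$ immediately before $a$. Give the copy the relations demanded by clause 2 of the definition of a hierarchy, and then close the relations under the implications in clause 1. Make the choices primitive recursively, so that each triple $(a,b,k)$ with $a<_kb$ at some stage is chosen infinitely often. Then $C_m$ is a hierarchy of order $m$ with a primitive recursive ordering.

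By Lemma \ref{lR}, any covering of $P_i$ in $\R_m$ extends to a covering of $P_{i+1}$. For fixed $m$, the theory $\ZFm$ proves that $P_0$ has a covering in $\R_m$. By taking least extensions, it proves that $C_m$ embeds into the ordinals. Hence $\Ztwo$ proves that $C_m$ is well ordered.

Let $\leq_k$ be equality on $C_m$ for $k>m$. The ordered sum $C_1+C_2+\cdots$ is a hierarchy of order $\omega$ with the required chains. Each finite partial sum is provably well ordered in $\Ztwo$, so the whole sum has order type at most $|\Ztwo|$.
\qed

\vspace{8mm}

\begin{center}
REFERENCES
\end{center}

\begin{enumerate}
\item\label{Ar}
T. Arai, {\it An ordinal analysis of $\Pi_N$-collection}, arXiv:2311.12459.
\item\label{Av}
J. Avigad, {\it Saturated models of universal theories}, Annals of Pure and Applied Logic 118 (2002), pp. 219-234.
\item\label{Be}
L. Beklemishev, {\it Provability algebras and proof-theoretic ordinals, I}, Annals of Pure and Applied Logic 128 (2004), pp. 103-123.
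\item\label{Ca99}
T. Carlson, {\it Ordinal arithmetic and $\Sigma_1$-elementarity}, Archive for Mathematical Logic 38 (1999), pp. 449-460.
\item\label{Ca01}
T. Carlson, {\it Elementary patterns of resemblance}, Annals of Pure and Applied Logic 108 (2001), pp. 19-77.
\item\label{Ca09}
T. Carlson, {\it Patterns of resemblance of order 2}, Annals of Pure and Applied Logic 158 (2009), pp. 90-124.
\item\label{CaI}
T. Carlson, {\it Structural properties of $\R_2$}, Part I (arXiv:1603.02100) and Part II, arXiv preprints, 2016.
\item\label{CW}
T. Carlson and G. Wilken, {\it Tracking chains of $\Sigma_2$-elementarity}, Annals of Pure and Applied Logic 163 (2012), pp. 23-67.
\item\label{Fr}
A. Freund, {\it Patterns of resemblance and Bachmann-Howard fixed points}, arXiv:2012.10292.
\item\label{Hu}
R. Hunter, {\it Well-orderedness of the Bashicu matrix system}, arXiv:2307.04606.
\item\label{KL}
G. Kreisel and A. L\'evy, {\it Reflection principles and their use for establishing the complexity of axiomatic systems}, Zeitschrift f\"ur mathematische Logik und Grundlagen der Mathematik 14 (1968), pp. 97-142.
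\item\label{PL}
F. Pakhomov and V. Lazar, {\it A reflection calculus for bar induction and the linearity of consistency strength ordering}, arXiv:2610.20115.
\item\label{PW}
F. Pakhomov and J. Walsh, {\it Reflection ranks and ordinal analysis}, arXiv:1805.02095.
\item\label{Ra}
M. Rathjen, {\it An ordinal analysis of parameter free $\Pi^1_2$-comprehension}, Archive for Mathematical Logic 44 (2005), pp. 263-362.
\item\label{Si}
S. Simpson, {\bf Subsystems of Second Order Arithmetic}, second edition, Cambridge University Press, 2009.
\item\label{Wi18}
G. Wilken, {\it Pure patterns of order 2}, Annals of Pure and Applied Logic 169 (2018); arXiv:1608.08421.
\item\label{Wi21}
G. Wilken, {\it Pure $\Sigma_2$-elementarity beyond the core}, Annals of Pure and Applied Logic 172 (2021), 103001.
\end{enumerate}

\end{document}
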